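\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Wp}{W^{1,p}_0(\Omega)}
\newcommand{\Wd}{W^{-1,p'}(\Omega)}
\newcommand{\ee}{\varepsilon}
\newcommand{\dx}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cp}{cap}

\begin{document}

\title[An optimal condition for noncoercive equations]{An optimal solvability condition for noncoercive quasilinear elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for noncoercive quasilinear operators with a lower order coefficient $b\in L^{N,\infty}$. Solutions are known to exist when the distance of $b$ from $L^\infty$ is below an explicit bound. We replace this distance by a logarithmic mean of a regularized rearrangement of $b$, which can vanish while the distance is arbitrarily large. The new condition is necessary and sufficient for solvability in the class of coefficients majorized by $b$, and its threshold is already sharp among the rearrangements of $b$. We also show that the earlier bound on the distance is sharp, and that existence can fail when it is attained.
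\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain of $\R^N$, $N\ge2$, and let $1<p<N$. We deal with Carath\'eodory vector fields $A\colon\Omega\times\R\times\R^N\to\R^N$ such that, for a.e.\ $x$ and all $u,\xi,\eta$,
\begin{gather}
\langle A(x,u,\xi),\xi\rangle\ge\alpha|\xi|^p-(b(x)|u|)^p-\varphi(x)^p,\label{coer}\\
|A(x,u,\xi)|\le\beta|\xi|^{p-1}+(d(x)|u|)^{p-1}+\varphi(x)^{p-1},\label{grow}\\
\langle A(x,u,\xi)-A(x,u,\eta),\xi-\eta\rangle\ge0.\label{mon}
\end{gather}
Here $0<\alpha<\beta$, and $b,d\in L^{N,\infty}(\Omega)$ and $\varphi\in L^p(\Omega)$ are nonnegative. We call $A$ strictly monotone if \eqref{mon} is strict for $\xi\ne\eta$. For $\Phi\in\Wd$ we consider the problem
\begin{equation}\label{P}
-\dv A(x,u,\nabla u)=\Phi,\qquad u\in\Wp,
\end{equation}
which means that $\int_\Omega\langle A(x,u,\nabla u),\nabla w\rangle\dx x=\langle\Phi,w\rangle$ for all $w\in\Wp$. The model is $A=|\xi|^{p-2}\xi+B(x)|u|^{p-2}u$ with $|B|^{1/(p-1)}\in L^{N,\infty}(\Omega)$.

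The operator in \eqref{P} need not be coercive. For convection coefficients in the critical Lebesgue space, existence nevertheless holds with no restriction on the norm \cite{DP,Dr,Bo}. In the Marcinkiewicz space the size of the singularity matters \cite{BO,Bu}. For the general structure above, Farroni, Greco, Moscariello and Zecca \cite[Theorem 1.1]{FGMZ} solved \eqref{P} for strictly monotone $A$ and $d=b$, provided that
\begin{equation}\label{old}
\dist_{L^{N,\infty}}(b,L^\infty(\Omega))<\frac{\alpha^{1/p}}{S_{N,p}},\qquad S_{N,p}=\omega_N^{-1/N}\frac p{N-p}.
\end{equation}
Here $\omega_N$ is the measure of the unit ball, and $S_{N,p}$ is the best constant in \eqref{sob} below. They left open whether this bound is sharp. Related smallness conditions are used in \cite{Bu} for the model operator, in \cite{dBFZ} for anisotropic operators, and, in a form localized to small balls, in \cite{KPT} for linear equations.

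All these conditions require $b$ to be small at every small scale. We show that only an average over many scales matters, and we identify that average. For measurable $a\ge0$ on $(0,\infty)$ put
\[
\Lambda(a)=\limsup_{L\to\infty}\frac1{\log L}\,\sup_{r>0}\int_r^{Lr}a(s)\dx s .
\]
Let $b^\sharp(|x|)$ be the Schwarz symmetrization of $b$, extended by zero to $\R^N$, and let
\[
m_b(r)=\int_{B_r}b^\sharp(|x|)^p\dx x=\sup\Big\{\int_Eb^p\dx x:\ |E|\le|B_r|\Big\},\qquad r>0.
\]
Take the greatest minorant of $m_b$ which is a convex function of the variable $r^{-(N-p)/(p-1)}$, and write it as $\int_{B_r}\bar b(|x|)^p\dx x$ with $\bar b\ge0$. We define
\[
\rho(b)=\Lambda(\bar b).
\]
Our first result is the existence theorem.

\begin{theorem}\label{T1}
Assume \eqref{coer}--\eqref{mon} and
\begin{equation}\label{new}
\rho(b)<\frac{N-p}p\,\alpha^{1/p}.
\end{equation}
Then Problem \eqref{P} has a solution for every $\Phi\in\Wd$. Every solution satisfies
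\begin{equation}\label{est}
\|\nabla u\|_p\le C\big(\|\Phi\|^{1/(p-1)}+\|\varphi\|_p\big),\qquad C=C(N,p,\alpha,b,\Omega).
\end{equation}
\end{theorem}

We shall see in Lemma \ref{Lrho} that $\rho(b)\le\omega_N^{-1/N}\dist_{L^{N,\infty}}(b,L^\infty)$, so \eqref{old} implies \eqref{new}. In the opposite direction, there are coefficients with $\rho(b)=0$ at an arbitrarily large distance from $L^\infty$ (Example \ref{Ex2}). Theorem \ref{T1} also needs no strict monotonicity and no restriction on the size of $d$.

Condition \eqref{new} is optimal for each coefficient, in the following sense. Write $b\prec b_0$ if $m_b\le m_{b_0}$. This is the Hardy--Littlewood--P\'olya relation between $b^p$ and $b_0^p$.

\begin{theorem}\label{T2}
Let $0<\alpha<\beta$ and $0\le b_0\in L^{N,\infty}(\Omega)$. The following are equivalent.
\begin{itemize}
\item[(a)] $\rho(b_0)<\frac{N-p}p\,\alpha^{1/p}$.
\item[(b)] Problem \eqref{P} is solvable for every $\Phi$ whenever $A$ is strictly monotone and satisfies \eqref{coer}, \eqref{grow} with some $b=d\prec b_0$ and some $\varphi\in L^p(\Omega)$.
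\item[(c)] The same holds for $\Phi=0$.
\end{itemize}
\end{theorem}

The threshold stays the same if we admit only the rearrangements of $b_0$. Hence no condition on the distribution function of $b$ can improve Theorem \ref{T1}, except possibly when equality holds in \eqref{new}.

\begin{theorem}\label{T3}
Let $0\le b_0\in L^{N,\infty}(\Omega)$ and $\rho(b_0)>\frac{N-p}p\,\alpha^{1/p}$. There are a function $b$ equimeasurable with $b_0$ and a strictly monotone $A$, satisfying \eqref{coer} and \eqref{grow} with suitable $\beta$, $\varphi$ and with $d$ a constant multiple of $b$, such that Problem \eqref{P} with $\Phi=0$ has no solution.
\end{theorem}

We record three consequences. The first answers the question in \cite{FGMZ}.

\begin{corollary}\label{C}
Let $1<p<N$, $0<\alpha<\beta$ and $0\in\Omega$.
\begin{itemize}
\item[(i)] There is a strictly monotone $A$ satisfying \eqref{coer}, \eqref{grow} with $d=b$ and with equality in \eqref{old}, for which \eqref{P} with $\Phi=0$ has no solution.
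\item[(ii)] If $\Lambda(b^\sharp)=0$, then \eqref{P} is solvable under \eqref{coer}--\eqref{mon}, whatever $\alpha$ and $\Phi$ are.
\item[(iii)] Let $b\in L^{N,\infty}(\Omega)$ be radially nonincreasing, with $r^{N-1}b^\sharp(r)^{p-1}$ nondecreasing near $r=0$. Then \eqref{P} is solvable for all $\Phi$ and all $A$ satisfying \eqref{coer}--\eqref{mon} with this $b$ and $d=b$ if and only if $\Lambda(b^\sharp)<\frac{N-p}p\,\alpha^{1/p}$.
\end{itemize}
\end{corollary}

Optimality has to be stated for classes of coefficients, because solvability for a single $b$ is not determined by its distribution function (Remark \ref{R}). We do not characterize single coefficients in general, and we leave open the case of equality in Theorem \ref{T3}.

The main point in Theorem \ref{T1} is the a priori estimate of Section \ref{S3}. In place of absorbing the lower order term, we reduce the energy inequality to an ordinary differential inequality. Differentiation along level sets goes back to Talenti \cite{Ta}, and averaging a coefficient over them to Alvino and Trombetti \cite{AT}. For convection terms these tools were used in \cite{BFM,DP,Bu}. We parametrize the levels by capacity, following Maz'ya \cite{Ma}. The passage from $b^\sharp$ to $\bar b$ is a variant of Halperin's level function \cite{Ha}, and $\Lambda$ is a Bohl exponent in logarithmic time \cite{DK}.

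In Section \ref{S4} we prove Theorem \ref{T1} in a more general form, valid for all $p>1$ and for coefficients outside $L^{N,\infty}$. Section \ref{S5} contains the nonexistence results.

\section{Preliminaries and examples}

\subsection{Notation and function spaces}
We put
\[
q=\frac{N-p}p,\qquad J(\xi)=|\xi|^{p-2}\xi,\qquad T_k(s)=\max\{-k,\min\{s,k\}\}.
\]
Functions of $r$ are identified with radial functions on $\R^N$. If $f^*$ is the decreasing rearrangement of $f$, then $\|f\|_{N,\infty}=\sup_ss^{1/N}f^*(s)$ and $\|f\|_{p^*,p}^p=\int_0^\infty s^{-p/N}f^*(s)^p\dx s$. By \cite{Al},
\begin{equation}\label{sob}
\|w\|_{p^*,p}\le S_{N,p}\|\nabla w\|_p,\qquad w\in\Wp.
\end{equation}
In particular $\|bw\|_p\le S_{N,p}\|b\|_{N,\infty}\|\nabla w\|_p$.

The number $\Lambda(a)$ is the infimum of those $\theta\ge0$ for which $\int_s^ta-\theta\log(t/s)$ is bounded above on $0<s<t$. Thus $\Lambda$ is monotone, homogeneous and subadditive, and it vanishes on $L^1(0,\infty)$.

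For measurable $E\subset\Omega$ let
\[
\cp E=\inf\{\|\nabla w\|_p^p:\ w\in\Wp,\ w\ge1\text{ a.e.\ on }E\}.
\]
We also set
\[
G(r)=\int_r^\infty(N\omega_Ns^{N-1})^{-1/(p-1)}\dx s=C(N,p)\,r^{-qp'}.
\]
By H\"older's inequality, a radial Sobolev function $V$ with compact support satisfies
\begin{equation}\label{rad}
|V(r)|\le G(r)^{1/p'}\|\nabla V\|_p.
\end{equation}
Together with the P\'olya--Szeg\H{o} inequality, this gives
\begin{equation}\label{isocap}
\cp E\ge G(r)^{1-p}\qquad\text{if }|E|=|B_r|.
\end{equation}

\subsection{A lemma on convex minorants}
By a \emph{profile} we mean a continuous nonincreasing function $M$ on $(0,\infty)$ with $0\le M(t)\le Kt^{1-p}$ for some $K$. Its greatest convex minorant has the form
\[
\check M(t)=\int_t^\infty c_M(s)^p\dx s,
\]
with $c_M\ge0$ nonincreasing and right continuous. We call $\mathcal Z=\{M=\check M\}$ the contact set, and the components of its complement the gaps. On each gap $\check M$ is affine, so $c_M$ is constant there.

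\begin{lemma}\label{Lconv}
Let $1<p<\infty$ and let $M$ be a profile. If $c\ge0$ and $\int_t^\infty c^p\le M(t)$ for all $t>0$, then
\[
\int_s^tc\le\int_s^tc_M+5K^{1/p},\qquad0<s<t.
\]
\end{lemma}

\begin{proof}
Let $(t_1,t_2)$ be a gap. We have $M(t_1+)=\check M(t_1+)$. This holds for $t_1=0$ too, because $M(\delta)(1-t/\delta)_+$ is a convex minorant for each $\delta>0$. If $t_2=\infty$, then $\check M$, and hence $M$, would vanish on the gap, which is impossible. As $\check M$ is affine and nonnegative on the gap,
\[
M(t_1+)\le2\check M\Big(\frac{t_1+t_2}2\Big)\le2^pKt_2^{1-p}.
\]
H\"older's inequality gives $\int_{t_1}^{t_2}c\le2K^{1/p}$. It is therefore enough to prove the claim for $s,t\in\mathcal Z$, with $K^{1/p}$ in place of $5K^{1/p}$.

If $\int_s^tc^p\le M(t)$, then $\int_s^tc\le K^{1/p}$ by H\"older's inequality. Otherwise choose $t'\in(s,t]$ with $\int_{t'}^tc^p=M(t)$, so that $\int_{t'}^tc\le K^{1/p}$, and let $\tilde c=c\chi_{(s,t')}$. For $r\in[s,t]$ we have $\int_r^t\tilde c^{\,p}\le M(r)-M(t)$. Since $M(t)=\check M(t)$,
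\[
D(r):=\int_r^t(\tilde c^{\,p}-c_M^p)\le M(r)-\check M(r).
\]
Let $\ee>0$. The function $w=(c_M+\ee)^{1-p}$ is nondecreasing, and the measure $\mathrm dw$ is carried by $\mathcal Z$, where $D\le0$. By Fubini's theorem,
\[
\int_s^t(\tilde c^{\,p}-c_M^p)\,w=w(s)D(s)+\int_{(s,t]}D\dx w\le0.
\]
Young's inequality now yields
\[
\int_s^t\tilde c\le\frac1p\int_s^t\tilde c^{\,p}w+\frac1{p'}\int_s^t(c_M+\ee)\le\int_s^t(c_M+\ee).
\]
We conclude by letting $\ee\to0$.
\end{proof}

\subsection{The quantity $\rho(b)$}
Given $a\ge0$ on $(0,\infty)$, define $\hat a$ by $\hat a(G(r))=a(r)/|G'(r)|$. A change of variable gives
\begin{equation}\label{hat}
\int_{G(r)}^\infty\hat a^p=\int_{B_r}a^p\dx x,\qquad\int_{G(s)}^{G(r)}\hat a=\int_r^sa,\qquad p'\Lambda(\hat a)=\frac{\Lambda(a)}q .
\end{equation}
Moreover, $\hat a$ is nonincreasing exactly when $r^{N-1}a(r)^{p-1}$ is nondecreasing.

For $b\in L^{N,\infty}(\Omega)$ we have $m_b(r)\le Cr^{N-p}$, so $M_b(G(r)):=m_b(r)$ defines a profile. The function $\bar b$ of the Introduction is given by $\bar b(r)=c_{M_b}(G(r))|G'(r)|$. Hence
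\begin{equation}\label{rhoM}
p'\Lambda(c_{M_b})=\rho(b)/q.
\end{equation}
By \eqref{hat} and H\"older's inequality, $\int_r^\infty\bar b\le G(r)^{1/p'}\|b\|_p$. Consequently $\rho(b)=\Lambda(\bar b\chi_{(0,R)})$ for every $R>0$.

\begin{lemma}\label{Lrho}
Let $0\le b,b_0\in L^{N,\infty}(\Omega)$.
\begin{itemize}
\item[(i)] $\bar b$ is nonincreasing, $\bar b(r)\le C/r$, and $\int_E\bar b^p\dx x\le m_b(r)$ whenever $|E|\le|B_r|$.
\item[(ii)] If $b\prec b_0$, then $\rho(b)\le\rho(b_0)$.
\item[(iii)] $\Lambda(b^\sharp)\le\rho(b)\le C(N,p)\Lambda(b^\sharp)$.
\item[(iv)] $\rho(b)\le\omega_N^{-1/N}\dist_{L^{N,\infty}}(b,L^\infty(\Omega))$.
\item[(v)] $\rho(b)=\Lambda(b^\sharp)$ if $r^{N-1}b^\sharp(r)^{p-1}$ is nondecreasing near $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\bar b/|G'|$ is nondecreasing, $\bar b(r-)\le\bar b(r+)$. If $G(r)$ is a contact point, the nonnegative function $s\mapsto\int_{B_s}((b^\sharp)^p-\bar b^p)\dx x$ vanishes at $s=r$. Its one-sided derivatives give
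\[
b^\sharp(r-)\le\bar b(r-)\le\bar b(r+)\le b^\sharp(r+)\le b^\sharp(r-).
\]
Thus $\bar b$ is continuous and equals $b^\sharp$ at contact points. On each gap it is a constant multiple of the decreasing function $|G'|$. So $\bar b$ is nonincreasing, and the other two assertions follow.

(ii) By Lemma \ref{Lconv} and \eqref{hat}, we have $\Lambda(a)\le\rho(b_0)$ whenever $\int_{B_r}a^p\le m_{b_0}(r)$ for all $r$. Take $a=\bar b$.

(iii) The same argument, with $b_0=b$ and $a=b^\sharp$, gives the first inequality. For the second, let $I_k=(2^{k-1},2^k)$ and $x_k=\int_{I_k}b^\sharp$, $k\in\mathbb Z$. As $b^\sharp(2^j)\le2^{1-j}x_j$, we have $m_b(2^k)\le C\sum_{j<k}2^{jpq}x_j^p$. By H\"older's inequality,
\[
\int_{I_k}\bar b\le C2^{-kq}m_b(2^k)^{1/p}\le C\sum_{i\ge1}2^{-iq}x_{k-i}.
\]
Summing over consecutive values of $k$ proves the claim.

(iv), (v) Suppose that $a\ge b^\sharp$ on $(0,R)$, that $a\le C/r$, and that $r^{N-1}a^{p-1}$ is nondecreasing on $(0,\infty)$. The profile $\int_t^\infty\hat a^p$ is then convex. Since $\int_{B_r}(\bar b\chi_{(0,R)})^p\le\int_{B_r}a^p$ for all $r$, Lemma \ref{Lconv} gives $\rho(b)\le\Lambda(a)$.

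For bounded $g$ we have $b^*\le(b-g)^*+\|g\|_\infty$. Hence $a=\lambda/r$ is admissible, with small $R$, whenever $\lambda$ exceeds the right hand side of (iv). This proves (iv). For (v), take $R$ small, $a=b^\sharp$ on $(0,R]$ and $a(r)=b^\sharp(R)(R/r)^{(N-1)/(p-1)}$ for $r>R$, and use (iii).
\end{proof}

\subsection{Critical examples}
\begin{example}\label{Ex1}
Let $0\in\Omega$ and $b(x)=\lambda/|x|$. Then $\rho(b)=\lambda$, and the distance of $b$ from $L^\infty$ is $\lambda\omega_N^{1/N}$. Conditions \eqref{old} and \eqref{new} both read $\lambda<q\alpha^{1/p}$.
\end{example}

\begin{example}\label{Ex2}
Let $\Omega=B_1$, $r_n=2^{-n^2}$ for $n\ge0$, and
\[
b(x)=\lambda/r_n\qquad\text{for }r_{n+1}<|x|\le r_n.
\]
We have $b\le\lambda/|x|$ and $\limsup_{r\to0}rb^\sharp(r)=\lambda$, so the distance of $b$ from $L^\infty$ is again $\lambda\omega_N^{1/N}$. However, $\int_{r_{n+1}}^{r_n}b^\sharp\le\lambda$, and an interval $(r,Lr)$ meets at most $C(1+\sqrt{\log L})$ of the intervals $(r_{n+1},r_n)$. Thus $\Lambda(b^\sharp)=0$, and $\rho(b)=0$ by Lemma \ref{Lrho}(iii). Theorem \ref{T1} applies for every $\lambda$.

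For large $\lambda$ the lower order term cannot be absorbed. Indeed, fix a nonzero $w\in C_0^\infty(B_1\setminus\overline{B}_{1/2})$ and consider the functions $w(x/r_n)$. They show that an inequality $\|bv\|_p\le\kappa\|\nabla v\|_p+C\|v\|_p$ on $\Wp$ forces $\kappa\ge\lambda\|w\|_p/\|\nabla w\|_p$.
\end{example}

\section{An a priori estimate}\label{S3}

In this section and the next one, $p$ is any exponent in $(1,\infty)$. We assume that $b\le b_1+b_2$, where $b_1,b_2\ge0$ are measurable and
\begin{gather}
\|b_1w\|_p\le\kappa\|\nabla w\|_p+\kappa_0\|w\|_p\qquad\text{for all }w\in\Wp,\label{H1}\\
\int_Eb_2^p\dx x\le M(t)\qquad\text{whenever }\cp E\le t^{1-p},\label{H2}\\
\kappa+p'\Lambda(c_M)<\alpha^{1/p},\label{H3}
\end{gather}
for some constants $\kappa,\kappa_0\ge0$ and some profile $M$. In the setting of Theorem \ref{T1} these assumptions hold with $b_1=0$, $\kappa=\kappa_0=0$, $b_2=b$ and $M=M_b$, by \eqref{isocap} and \eqref{rhoM}.

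\begin{lemma}\label{Lapr}
Assume \eqref{H1}--\eqref{H3}. Let $u\in\Wp$ and $0\le f\in L^p(\Omega)$ satisfy
\begin{equation}\label{lev}
\alpha\int_{\{s<|u|\le s'\}}|\nabla u|^p\dx x\le\int_{\{s<|u|\le s'\}}\big((b|u|)^p+f^p\big)\dx x
\end{equation}
for all $0<s<s'$. Then $\|\nabla u\|_p\le C\|f\|_p$, where $C$ depends only on $N,p,\alpha,\Omega,\kappa,\kappa_0$ and $M$.
\end{lemma}

\begin{proof}
Let $v=|u|$ and $s_*=\operatorname{ess\,sup}v$, which we may assume positive. For each of the functions $h=|\nabla v|,b_1,b_2,f$, the integral $\int_{\{v>s\}}h^p\dx x$ is finite for $s>0$ and nonincreasing in $s$. Let $\mu_h(s)$ be minus its derivative, and write $\mu=\mu_{|\nabla v|}$. For every Borel function $\psi\ge0$,
\[
\int_0^\infty\psi\,\mu_h\dx s\le\int_{\{v>0\}}\psi(v)h^p\dx x.
\]
Equality holds for $h=|\nabla v|$, because $\nabla v=0$ a.e.\ on the preimage of a null set. In particular, if $\psi$ is bounded and $H(s)=\int_0^s\psi$, then
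\begin{equation}\label{chain}
H(v)\in\Wp,\qquad\|\nabla H(v)\|_p^p=\int_0^\infty\psi^p\mu\dx s.
\end{equation}
From \eqref{lev} and Minkowski's inequality we obtain, for a.e.\ $s$,
\begin{equation}\label{diff}
\alpha^{1/p}\mu^{1/p}\le s\big(\mu_{b_1}^{1/p}+\mu_{b_2}^{1/p}\big)+\mu_f^{1/p}.
\end{equation}

\emph{Step 1: change of variable.} Put $\tau(s)=\int_0^s\mu^{-1/(p-1)}$. For $0<s<s_*$ apply \eqref{chain} with $\psi=\min\{\mu^{-1/(p-1)},n\}\chi_{(0,s)}$. Since $\psi^p\mu\le\psi$, the function $H(v)/H(s)$ shows that $\cp\{v>s\}\le H(s)^{1-p}$. As $n\to\infty$ we get
\begin{equation}\label{cap}
\cp\{v>s\}\le\tau(s)^{1-p}.
\end{equation}
Sets of positive measure have positive capacity, so $\tau$ is finite on $[0,s_*)$. It is locally absolutely continuous there, with $\tau'>0$ a.e. Let $t_*=\tau(s_*)\le\infty$. The inverse $g\colon[0,t_*)\to[0,s_*)$ of $\tau$ is locally absolutely continuous, $g(0)=0$, and $(g')^{p-1}=\mu(g)$ a.e. Hence
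\begin{equation}\label{energy}
\int_0^{t_*}(g')^p\dx t=\int_0^{s_*}\mu\dx s=\|\nabla u\|_p^p.
\end{equation}
On $(0,t_*)$ define
\[
c_i=(\mu_{b_i}(g)\,g')^{1/p}\quad(i=1,2),\qquad k=(\mu_f(g)\,g')^{1/p},
\]
and extend these functions by zero. Then $\|k\|_p\le\|f\|_p$, and \eqref{diff} becomes
\begin{equation}\label{ode}
g'\le c\,g+\alpha^{-1/p}k,\qquad\text{where }c=\alpha^{-1/p}(c_1+c_2).
\end{equation}

\emph{Step 2: bounds for $c$.} We claim that, for some $\theta<1/p'$ and all $0<s<t$,
\begin{equation}\label{cb}
\int_s^tc\le\theta\log\frac ts+C,\qquad\int_t^\infty c^p\le Ct^{1-p},
\end{equation}
with $\theta$ and $C$ independent of $u$. By \eqref{cap} and \eqref{H2}, $\int_t^\infty c_2^p\le M(t)$. So Lemma \ref{Lconv} gives $\int_s^tc_2\le\int_s^tc_M+5K^{1/p}$.

We turn to $c_1$. Sobolev's inequality gives $|E|\le C(\cp E)^{1+\delta}$ for some $\delta>0$. By \eqref{cap},
\[
|\{\tau(v)>t\}|\le\min\{|\Omega|,Ct^{-(p-1)(1+\delta)}\},
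\]
and therefore $\int_\Omega\tau(v)^{p-1}\dx x\le C$. Fix $0<s\le t$, put $\ell=\log(t/s)$, and let
\[
\gamma(y)=\min\{ys^{-1/p},\,y^{1/p'},\,t^{1/p'}\},\qquad y\ge0.
\]
Then $\|\gamma'\|_p^p=1+(p')^{-p}\ell$. Apply \eqref{chain} with $\psi=\min\{(\gamma\circ\tau)',n\}\chi_{(0,s_*)}$. We find $\|\nabla H(v)\|_p\le\|\gamma'\|_p$ and $\|H(v)\|_p^p\le\int_\Omega\tau(v)^{p-1}\le C$. Taking $w=H(v)$ in \eqref{H1} and letting $n\to\infty$, we obtain
\[
\|c_1\gamma\|_p\le\frac\kappa{p'}\,\ell^{1/p}+C.
\]
For $s=t$ this gives $\int_t^\infty c_1^p\le Ct^{1-p}$. For $s<t$ we have $\gamma(y)=y^{1/p'}$ on $(s,t)$, so H\"older's inequality gives
\[
\int_s^tc_1\le\ell^{1/p'}\|c_1\gamma\|_p\le\frac\kappa{p'}\,\ell+C\ell^{1/p'}.
\]
Now \eqref{cb} follows from \eqref{H3}.

\emph{Step 3: conclusion.} By \eqref{ode}, \eqref{cb} and Gronwall's lemma, for $0<t_0<t<t_*$,
\[
g(t)\le Cg(t_0)(t/t_0)^\theta+C\int_{t_0}^t(t/s)^\theta k(s)\dx s.
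\]
As $g(t_0)\le t_0^{1/p'}\|\nabla u\|_p$ and $\theta<1/p'$, the first term vanishes as $t_0\to0$. Hence $g(t)/t\le C\int_0^1y^{-\theta}k(ty)\dx y$. From now on norms are taken on $(0,t_*)$. Minkowski's integral inequality gives
\[
\|g/t\|_p\le C\|k\|_p\int_0^1y^{-\theta-1/p}\dx y\le C\|f\|_p.
\]
By Fubini's theorem and the second bound in \eqref{cb},
\[
\|cg\|_p^p=p\int_0^{t_*}g^{p-1}g'\Big(\int_t^{t_*}c^p\Big)\dx t\le C\|g/t\|_p^{p-1}\|g'\|_p.
\]
Thus \eqref{ode} implies $\|g'\|_p^p\le C\|f\|_p^{p-1}\|g'\|_p+C\|f\|_p^p$. The lemma follows from Young's inequality and \eqref{energy}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

By \eqref{sob} and the observation after \eqref{H3}, Theorem \ref{T1} is a special case of the following result.

\begin{theorem}\label{T4}
Let $1<p<\infty$, and let $A$ satisfy \eqref{coer}--\eqref{mon} with $\varphi\in L^p(\Omega)$. In place of $b,d\in L^{N,\infty}(\Omega)$, assume \eqref{H1}--\eqref{H3} and $\|dw\|_p\le C\|\nabla w\|_p$ on $\Wp$. Then Problem \eqref{P} is solvable for every $\Phi\in\Wd$. Every solution satisfies \eqref{est}, with a constant depending only on the quantities listed in Lemma \ref{Lapr}.
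\end{theorem}

\subsection{The approximating problems}
We first prove \eqref{est}. Write $\Phi=-\dv F$ with $\|F\|_{p'}=\|\Phi\|$, and choose $\alpha_1<\alpha$ for which \eqref{H3} still holds. Let $u$ be a solution. Testing with $T_{s'}u-T_su$ and using Young's inequality, we get \eqref{lev} with $\alpha_1$ in place of $\alpha$ and with $f^p=\varphi^p+C|F|^{p'}$. Lemma \ref{Lapr} gives \eqref{est}.

Now let $\chi_n$ be the characteristic function of $\{b+d\le n\}$, and set
\[
A_n(x,u,\xi)=A(x,\chi_n(x)T_nu,\xi)+\tfrac1nJ(\xi).
\]
This field is strictly monotone, and it satisfies \eqref{coer} and \eqref{grow} with $0,0,\beta+1,\varphi+n^2$ in place of $b,d,\beta,\varphi$, up to doubling the last function finitely many times. By the Leray--Lions theorem \cite{LL} there is $u_n\in\Wp$ with
\[
-\dv A_n(x,u_n,\nabla u_n)=\Phi.
\]
The field $A_n$ also satisfies \eqref{coer} and \eqref{grow} with the original $b,d,\varphi$ and with $\beta+1$. So $\{u_n\}$ is bounded in $\Wp$ by \eqref{est}, and $\sigma_n=A_n(x,u_n,\nabla u_n)$ is bounded in $L^{p'}$.

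\subsection{Passing to the limit}
Along a subsequence, $u_n\to u$ weakly in $\Wp$ and a.e., and $\sigma_n\rightharpoonup\sigma$ in $L^{p'}$. Clearly $-\dv\sigma=\Phi$. To identify $\sigma$, we combine Minty's argument with a truncation of $u_n-u$, as in \cite{BM}. Let $h(x)=\dist(x,\partial\Omega)$, which belongs to $\Wp$, and put
\[
z_n=\max\{-h,\min\{u_n-u,h\}\},\qquad E_n=\{|u_n-u|<h\}.
\]
Then $z_n\rightharpoonup0$ in $\Wp$ and $\chi_{E_n}\to1$ a.e. Outside $E_n$ we have $|\nabla z_n|=|\nabla h|$ a.e. Testing with $z_n$ therefore gives
\begin{equation}\label{lim}
\int_{E_n}\langle\sigma_n,\nabla u_n-\nabla u\rangle\dx x\to0.
\end{equation}
Fix $\eta\in L^p(\Omega,\R^N)$. On $E_n$ we have $d|u_n|\le d(|u|+h)\in L^p(\Omega)$. By dominated convergence, $\chi_{E_n}A_n(x,u_n,\eta)\to A(x,u,\eta)$ in $L^{p'}$. Monotonicity and \eqref{lim} now give
\begin{align*}
0&\le\lim_{n\to\infty}\int_{E_n}\langle\sigma_n-A_n(x,u_n,\eta),\nabla u_n-\eta\rangle\dx x\\
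&=\int_\Omega\langle\sigma-A(x,u,\eta),\nabla u-\eta\rangle\dx x.
\end{align*}
Take $\eta=\nabla u-t\eta_0$ with arbitrary $\eta_0\in L^p$, divide by $t>0$, and let $t\to0$. We find $\sigma=A(x,u,\nabla u)$, and Theorem \ref{T4} is proved. \qed

\begin{remark}\label{R}
Let $\Omega=(0,1)^N$, $p<N$ and $0\le b_0\in L^{N,\infty}(\Omega)$. The function $b(x)=b_0^*(x_1)$ is equimeasurable with $b_0$. Integration along the direction $x_1$ gives
\[
\|bw\|_p\le\|(b_0^*-k)_+\|_{L^p(0,1)}\|\nabla w\|_p+k\|w\|_p\qquad\text{for all }k>0.
\]
Hence Theorem \ref{T4} applies with $b_1=b$ and $M=0$, for every $\alpha$. If $\rho(b_0)>q\alpha^{1/p}$, then by Theorem \ref{T3} existence fails for another rearrangement of $b_0$.
\end{remark}

\section{Nonexistence of solutions}\label{S5}

Here $1<p<N$ again. After a translation we may assume that $\overline B_R\subset\Omega$ for some $R>0$. We fix radial cutoffs $\eta_\ee$, equal to $0$ on $B_\ee$ and to $1$ outside $B_{2\ee}$, with $0\le\eta_\ee\le1$ and $|\nabla\eta_\ee|\le2/\ee$. Note that $\|\nabla\eta_\ee\|_p\to0$ as $\ee\to0$.

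\subsection{A function with infinite energy}
In this subsection $a$ is a measurable function on $(0,\infty)$ such that
\begin{equation}\label{a}
0\le a(r)\le C/r,\qquad a(r)=0\ \text{ for }r\ge R,\qquad\Lambda(a)\ge q.
\end{equation}

\begin{lemma}\label{LU}
There are $0\le f\in L^p(\Omega)$ and a radial function $U\ge0$, locally Lipschitz in $\R^N\setminus\{0\}$ and vanishing outside $B_R$, such that
\[
|\nabla U|^p\le(aU)^p+f^p\quad\text{a.e.},\qquad aU\notin L^p(\Omega).
\]
\end{lemma}

\begin{proof}
Fix $\ee\in(0,1)$ and $r_0\in(0,R]$. For $s\le r_0/2$, let $V$ be the continuous function which vanishes on $[2s,\infty)$, is affine on $[s,2s]$, and satisfies
\[
V(r)=\ee s^{-q}\exp\Big((1+\ee)\int_r^sa\Big)\qquad\text{for }r\le s.
\]
Then $\int_{B_{2s}\setminus B_s}|\nabla V|^p\le C\ee^p$, and $|\nabla V|=(1+\ee)aV$ in $B_s$. If $\int_{B_s}(aV)^p\le1$, then $\|\nabla V\|_p\le C(N,p)$, and \eqref{rad} gives
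\[
\ee\exp\Big((1+\ee)\int_r^sa-q\log\frac sr\Big)=r^qV(r)\le C(N,p)\qquad\text{for all }r<s.
\]
This cannot hold for all $s\le r_0/2$, because $\Lambda((1+\ee)a\chi_{(0,r_0/2)})>q$. So we can choose $s$ and $r_1\in(0,s)$ with
\[
\int_{B_s\setminus B_{r_1}}(aV)^p\dx x=1.
\]
Replace $V$ by the constant $V(r_1)$ in $B_{r_1}$. The new function is Lipschitz, it vanishes outside $B_{r_0}$, and its gradient vanishes in $B_{r_1}$. Moreover,
\[
\int_\Omega\big(|\nabla V|^p-(aV)^p\big)_+\dx x\le C\ee^p+(1+\ee)^p-1\le C\ee.
\]

Repeat this construction with $\ee=2^{-n}$, $n\ge1$. Start from $r_0=R$, and at each step take as $r_0$ the radius $r_1$ of the previous step. The resulting functions $V_n\ge0$ have gradients carried by disjoint annuli, and $U=\sum_nV_n$ is a locally finite sum in $\R^N\setminus\{0\}$. Each annulus contributes at least $1$ to $\int(aU)^p$. Finally, $f^p=(|\nabla U|^p-(aU)^p)_+$ has integral at most $C\sum_n2^{-n}$.
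\end{proof}

For $x\in\Omega$ and $u\in\R$ we define
\begin{gather*}
W=\max\{U,1\},\qquad Z(x,u)=\min\Big\{1,\frac{(U(x)-u)_+}{W(x)}\Big\},\\
\Xi(x,u)=\nabla U(x)-Z(x,u)\nabla W(x),\qquad f_1^p=a^p+f^p\in L^1(\Omega).
\end{gather*}
On $\{U\le1\}$ we have $\Xi=\nabla U$ and $|\Xi|\le f_1$. On $\{U>1\}$ we have $\Xi=(1-Z)\nabla U$ and $0\le1-Z\le\min\{1,|u|/U\}$. In both cases
\begin{equation}\label{Xi}
|\Xi(x,u)|^p\le(a|u|)^p+f_1^p.
\end{equation}

\begin{lemma}\label{Ltest}
Let $A$ be strictly monotone and satisfy \eqref{grow}. For every $u\in\Wp$, the function $\zeta(x)=Z(x,u(x))$ belongs to $\Wp$, and
\begin{equation}\label{neg}
\int_\Omega\langle A(x,u,\nabla u),\nabla\zeta\rangle\dx x<\int_\Omega\langle A(x,u,\Xi(x,u)),\nabla\zeta\rangle\dx x.
\end{equation}
\end{lemma}

\begin{proof}
Away from the origin, $U$ and $1/W$ are Lipschitz. So $\eta_\ee\zeta\in\Wp$, and the chain rule gives
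\[
\nabla\zeta=\frac{\Xi(x,u)-\nabla u}W\,\chi_{\{0<\zeta<1\}}.
\]
By \eqref{sob} we have $au\in L^p$. Hence $\Xi(x,u)\in L^p$ by \eqref{Xi}, and $\nabla\zeta\in L^p$. As $\zeta$ is bounded, $\eta_\ee\zeta\to\zeta$ in $\Wp$.

Strict monotonicity yields \eqref{neg} unless $\nabla\zeta=0$ a.e. In that case $\zeta=0$, that is, $u\ge U$. This is impossible, since $au\in L^p$ and $aU\notin L^p$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\begin{proposition}\label{Pnon}
Let $0<\alpha<\beta$, let $a$ satisfy \eqref{a}, and let $b\in L^{N,\infty}(\Omega)$ satisfy $b(x)\ge\alpha^{1/p}a(|x|)$. There is a strictly monotone $A$, satisfying \eqref{coer} and \eqref{grow} with $d=b$ and some $\varphi\in L^p(\Omega)$, for which \eqref{P} with $\Phi=0$ has no solution.
\end{proposition}

\begin{proof}
Let $\delta=\min\{\alpha,\beta-\alpha,\alpha^{1/p'}\}$ and $\varphi=\alpha^{1/p}f_1$. With $\Xi=\Xi(x,u)$, define
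\[
A(x,u,\xi)=\alpha\big(|\xi|^p-|\Xi|^p\big)_+\frac\xi{|\xi|^2}+\delta\big(J(\xi)-J(\Xi)\big),
\]
where the first term is $0$ at $\xi=0$. This is a Carath\'eodory field. The first term is monotone in $\xi$, because $t\mapsto(t^{p-1}-|\Xi|^p/t)_+$ is nonnegative and nondecreasing. Hence $A$ is strictly monotone.

Put $D=|\xi|^p-|\Xi|^p$. By Young's inequality, $\langle J(\xi)-J(\Xi),\xi\rangle\ge D/p'$. Therefore
\[
\langle A,\xi\rangle\ge\alpha D_++\frac\delta{p'}D\ge\alpha D,\qquad|A|\le(\alpha+\delta)|\xi|^{p-1}+\delta|\Xi|^{p-1}.
\]
By \eqref{Xi}, $\alpha|\Xi|^p\le(b|u|)^p+\varphi^p$, so \eqref{coer} and \eqref{grow} hold with $d=b$. Finally, $A(x,u,\Xi(x,u))=0$. By Lemma \ref{Ltest}, no $u\in\Wp$ solves the equation with $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{Lrho}(ii) and Theorem \ref{T1} show that (a) implies (b), and (b) contains (c). Suppose that (a) fails, and let $b(x)=\bar b_0(|x|)$ on $\Omega$. By Lemma \ref{Lrho}(i), $b\prec b_0$ and $a=\alpha^{-1/p}\bar b_0\chi_{(0,R)}$ satisfies \eqref{a}. Proposition \ref{Pnon} shows that (c) fails.
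\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For (i), apply Proposition \ref{Pnon} with $b=q\alpha^{1/p}/|x|$ and $a=qr^{-1}\chi_{(0,R)}$, and recall Example \ref{Ex1}. Part (ii) follows from Theorem \ref{T1} and Lemma \ref{Lrho}(iii). In (iii), sufficiency follows from Theorem \ref{T1} and Lemma \ref{Lrho}(v). Since $b=b^\sharp$ a.e.\ in $B_R$, necessity follows from Proposition \ref{Pnon} with $a=\alpha^{-1/p}b^\sharp\chi_{(0,R)}$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We distribute the values of $b_0$ so that their $p$-means over spheres are at least $\bar b_0$, and we let them oscillate quickly in an angular variable. We use the following theorem of Strassen \cite{St}; see also \cite[Theorem 4.A.5]{SS}. Suppose that $X,Y$ are integrable random variables with $\mathbb E(X-k)_+\le\mathbb E(Y-k)_+$ for all $k\in\R$. Then there is a pair $(X',Y')$, with the same marginal laws, such that $\mathbb E[Y'\mid X']\ge X'$.

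\emph{Step 1: spherical means.} Take $X=\bar b_0^{\,p}$ and $Y=(b_0^\sharp)^p$ on $B_R$, with normalized Lebesgue measure. The hypothesis holds, since each set $\{X>k\}$ is a ball centred at $0$ (or is empty) and $\int_{B_r}X\le\int_{B_r}Y$. Let $\Theta(r,\cdot)^p$ be the quantile function on $(0,1)$ of the conditional law of $Y'$ given $X'=\bar b_0(r)^p$. Extend it with period $1$. Then $\Theta(|x|,y)$ on $B_R\times(0,1)$ is equimeasurable with $b_0^\sharp$ on $B_R$, and
\[
\int_0^1\Theta(r,y)^p\dx y\ge\bar b_0(r)^p\qquad\text{for a.e.\ }r<R.
\]

For $K>1$ and $r<R$ let
\[
a_0(r)^p=\int_0^1\Theta^p\chi_{\{\Theta\le K/r\}}\dx y,\qquad e(r)^p=\int_0^1\Theta^p\chi_{\{\Theta>K/r\}}\dx y,
\]
and let both functions vanish for $r\ge R$. Since $b_0\in L^{N,\infty}(\Omega)$,
\[
\int_{B_{2s}\setminus B_s}e^p\dx x\le\int_{\{b_0>K/(2s)\}}b_0^p\dx x\le C(s/K)^{N-p}.
\]
H\"older's inequality gives $\int_s^{2s}e\le CK^{-q}$ for all $s$, so $\Lambda(e)\le CK^{-q}$. Put $a_1=a_0\chi_{\{a_0\ge1/(Kr)\}}$. On $(0,R)$ we have $\bar b_0\le a_1+e+1/(Kr)$. We can therefore fix $K$ and $\alpha_1>\alpha$ so that $\Lambda(a_1)\ge q\alpha_1^{1/p}$.

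The function $a=\alpha_1^{-1/p}a_1$ satisfies \eqref{a}. Let $U,Z,\Xi,f_1$ be the corresponding functions. Define
\[
\vartheta(r,y)=\frac{\Theta(r,y)^p\chi_{\{\Theta\le K/r\}}}{a_1(r)^p}\qquad\text{if }a_1(r)>0\text{ and }U(r)>1,
\]
and $\vartheta=1$ otherwise. Then $0\le\vartheta\le K^{2p}$ and $\int_0^1\vartheta\dx y=1$. By \eqref{Xi} and the bound $|\Xi|\le f_1$ on $\{U\le1\}$,
\begin{equation}\label{th}
\alpha_1\vartheta|\Xi|^p\le(\Theta|u|)^p+Cf_1^p,
\end{equation}
where we set $\Theta=0$ for $r\ge R$.

\emph{Step 2: angular oscillation.} Let $y(x)=\frac1{2\pi}\arg(x_1+ix_2)$. For every integer $n\ge1$, the function $ny(x)$ is uniformly distributed modulo $1$ on each sphere centred at $0$. For $j\ge0$ let $D_j=\{2^{-j-1}R<|x|\le2^{-j}R\}$, and set
\[
\sigma_{j,n}(x)=\alpha_1\big(1-\vartheta(|x|,ny(x))\big)J(\nabla U(x))\chi_{D_j}(x).
\]
We claim that $\dv\sigma_{j,n}\to0$ in $\Wd$ as $n\to\infty$.

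Indeed, $\sigma_{j,n}=S(|x|,ny(x))\,x/|x|$, where $S$ is bounded and has zero mean in $y$. The $L^{p'}$ norm of a field of this form does not depend on $n$. By density and linearity we may assume that $S=S_1(r)S_2(y)$, with $S_1\in C_0^\infty(0,R)$ and with $S_2$ a trigonometric polynomial of zero mean. The divergence is then
\[
r^{1-N}(r^{N-1}S_1)'\,S_2(ny(x)).
\]
It tends to $0$ weakly in $L^{p'}(\Omega)$ by the Riemann--Lebesgue lemma, and hence strongly in $\Wd$. This proves the claim.

Choose $n_j$ and $F_j$ with $\dv F_j=\dv\sigma_{j,n_j}$ and $\|F_j\|_{p'}\le2^{-j}$. Put $\sigma=\sum_j\sigma_{j,n_j}$ and $F=\sum_jF_j\in L^{p'}$. Then
\begin{equation}\label{divfree}
\int_\Omega\langle\sigma-F,\nabla w\rangle\dx x=0\quad\text{for all }w\in\Wp\text{ vanishing near }0.
\end{equation}
On $D_j$ let $b(x)=\Theta(|x|,n_jy(x))$, and write $\vartheta(x)$ for $\vartheta(|x|,n_jy(x))$. On $\Omega\setminus B_R$ let $\vartheta=1$, and let $b$ be any rearrangement of the remaining part of $b_0^\sharp$. Then $b$ is equimeasurable with $b_0$, and \eqref{th} holds with $b$ in place of $\Theta$.

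\emph{Step 3: the operator.} Define
\[
A(x,u,\xi)=\alpha_1\Big[\Big(1+\frac\vartheta{p-1}\Big)J(\xi)-p'\vartheta J(\Xi)\Big]-(1-Z)^{p-1}F.
\]
This field is strictly monotone. By Young's inequality,
\[
\langle A,\xi\rangle\ge\alpha_1|\xi|^p-\alpha_1\vartheta|\Xi|^p-|F||\xi|.
\]
Since $\alpha_1>\alpha$, \eqref{th} gives \eqref{coer} with $\varphi^p=C(f_1^p+|F|^{p'})$. As $\vartheta$ is bounded, \eqref{th} also gives \eqref{grow} with $d=Cb$ and a suitable $\beta$. Moreover, since $\vartheta=1$ on $\{U\le1\}$,
\begin{equation}\label{AXi}
\alpha_1(1-\vartheta)J(\Xi)=(1-Z)^{p-1}\sigma,\qquad A(x,u,\Xi)=(1-Z)^{p-1}(\sigma-F).
\end{equation}

Let $u\in\Wp$, $\zeta=Z(x,u)$ and $w=1-(1-\zeta)^p\in\Wp$. Use $\eta_\ee w$ in \eqref{divfree}. We have $\int\langle\sigma,\nabla\eta_\ee\rangle=0$, because $\eta_\ee$ is radial and $1-\vartheta$ has zero mean on spheres. Hence
\[
p\int_\Omega\eta_\ee\langle A(x,u,\Xi),\nabla\zeta\rangle\dx x=\int_\Omega\langle(1-\zeta)^p\sigma+wF,\nabla\eta_\ee\rangle\dx x.
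\]
By \eqref{AXi} and \eqref{Xi}, the field $(1-\zeta)^p\sigma+wF$ belongs to $L^{p'}$. So the last integral tends to $0$ as $\ee\to0$, and the right hand side of \eqref{neg} vanishes. By Lemma \ref{Ltest}, $u$ does not solve \eqref{P} with $\Phi=0$. \qed

\end{document}
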